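# Longitudinal Force on a Potential Moving in a Finite Box

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find how slowly the motion of a potential can be switched on, in a box of side $L$, before adiabatic perturbation theory and kinetic theory give different longitudinal forces. The potential has finite range and arbitrary shape and strength. The critical switching rate is $L^{-2}$ in a periodic cube, $L^{-2}(\log L)^{\log 2}$ in a periodic square, and $L^{-d}$ for most twisted boundary conditions in $d=2,3$ dimensions. The two theories agree above these rates, and the perturbative force tends to zero below them. For periodic boxes we obtain the limiting force throughout the transition in terms of the phase shifts.

## I. Introduction

Thouless, Ao and Niu [1] calculated the force on a moving potential by perturbation theory in its instantaneous eigenstates. Tang and Thouless [2] showed formally that, for noninteracting particles, the longitudinal part of this force equals the kinetic result determined by the transport cross section. They treated central potentials and flux lines. The three-dimensional phase-shift formula had also been found by Bönig and Schönhammer [3], and a scattering formula without spherical symmetry goes back to d'Agliano et al. [4].

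The perturbative expression is a sum over discrete states, and it contains the rate $\gamma$ at which the velocity is switched on. The comparison with kinetic theory is made by taking the volume to infinity before $\gamma\to0$. The opposite order gives zero. Reference [2] attributes possible disagreements between methods to such limiting procedures, but does not determine which procedures are safe.

The method of images suggests the sufficient condition $\gamma L\to\infty$, which keeps scattered waves from crossing the box. For chaotic systems the usual heuristic compares $\gamma$ with the mean level spacing [5]. In supercell calculations of friction the broadening is chosen by numerical convergence tests [6], and similar questions arise for finite-volume scattering amplitudes [7]. We know of no earlier determination of the critical rate for the force, or of the force near that rate.

In Sec. II we express the force through the free Green function of the box. In Sec. III we show that a periodic box affects it only through one complex number, a counterpart of Lüscher's zeta function [8]. Sections IV and V find the distribution of this number, and hence the force, for the square and the cube. Section VI treats twisted boundary conditions. The estimates are proved in the Appendices.

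Three ideas are taken from earlier work. The mean-value argument in Sec. III is that of Aizenman and Warzel [9]. A Gaussian transition for sums over short intervals was found by Sun [10] for divisor functions. Appendix B proves its analogue for sums of two squares, with the same division of the integers by their number of prime factors but a different variance estimate. The almost periodicity in Sec. V is familiar from the count of lattice points in spheres [11].

## II. The Longitudinal Force

We put $\hbar=2m_0=1$ and take $d=2$ or $3$. The Hamiltonian is $H=-\nabla^2+V$, with $V$ real, continuously differentiable and compactly supported. The boundary conditions are
$$\psi(\mathbf x+L\mathbf m)=e^{2\pi i\boldsymbol\theta\cdot\mathbf m}\psi(\mathbf x),\qquad \mathbf m\in\mathbb Z^d .$$
The occupation function $f\in C^2$ is assumed to satisfy $|f'|+|f''|\le Ce^{-c|E|}$. This includes the Fermi function at any positive temperature. It also includes the Boltzmann function, and the Bose function with chemical potential below the spectrum, after an irrelevant change below the spectrum. All limits are taken with $L\to\infty$ and $\gamma=\gamma(L)\to0$. We write $\langle x\rangle=(1+x^2)^{1/2}$, and $\|\cdot\|_2$ is the Hilbert–Schmidt norm.

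Let the potential move along a unit vector $\mathbf e$, and put $p=-i\mathbf e\cdot\nabla$ and $F=\mathbf e\cdot\nabla V=i[p,H]$. The perturbative force [2] is $-\eta_L$ times the velocity, where
$$
\eta_L=\sum_{\alpha,\beta}W_{\alpha\beta}|F_{\alpha\beta}|^2\frac{\gamma}{(E_\alpha-E_\beta)^2+\gamma^2},\qquad
W_{\alpha\beta}=-\frac{f(E_\alpha)-f(E_\beta)}{E_\alpha-E_\beta}. \tag{1}
$$
When $E_\alpha=E_\beta$ we set $W_{\alpha\beta}=-f'(E_\alpha)$. These terms vanish, since $F$ is a commutator with $H$.

Let $S(E)$ be the infinite-volume scattering matrix on the unit sphere, with eigenvalues $e^{2i\delta_j}$. Let $K$ be multiplication by $\mathbf e\cdot\mathbf k$ on the shell $k^2=E$, with elements $K_{jl}$ in an eigenbasis of $S$. Every limit of (1) that we find has the form
$$
\eta[\mathcal K]=\frac1\pi\int_0^\infty dE\,(-f')\sum_{j,l}|K_{jl}|^2\sin^2(\delta_j-\delta_l)\,\mathcal K(\delta_j,\delta_l). \tag{2}
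$$
Kinetic theory corresponds to $\mathcal K=1$. The sum is then $\frac14\|[K,S]\|_2^2$, and in terms of the differential cross section
$$
\eta_{\rm kin}=\eta[1]=\int\frac{d^dk}{(2\pi)^d}(-f')\,k\int d\Omega'\,\sigma(\mathbf k\to\mathbf k')\,[\mathbf e\cdot(\mathbf k-\mathbf k')]^2 . \tag{3}
$$
For central potentials this reduces to the phase-shift formulas of Ref. [2].

To compare (1) with (2), put $\kappa=\gamma/2$, $z=E+i\kappa$, $R=(H-z)^{-1}$ and
$$\Psi_L(E)={\rm Tr}(F\,{\rm Im}R\,F\,{\rm Im}R).$$
Appendix A shows that, uniformly in large $L$, in $\boldsymbol\theta$ and in $0<\kappa\le1$,
$$
\int_{E_0}^{E_0+1}\Psi_L^2\,dE\le C\langle E_0\rangle^C . \tag{4}
$$
Thus $f'\Psi_L$ is uniformly integrable, and sets of energies of small measure can be discarded.

The Lorentzians $\lambda_\alpha(E)=\kappa/[(E_\alpha-E)^2+\kappa^2]$ satisfy $\int\lambda_\alpha\lambda_\beta\,dE=\pi\gamma/[(E_\alpha-E_\beta)^2+\gamma^2]$. Therefore
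$$
\eta_L-\frac1\pi\int(-f')\Psi_L\,dE=\frac1\pi\int dE\sum_{\alpha,\beta}|F_{\alpha\beta}|^2\lambda_\alpha\lambda_\beta\,[W_{\alpha\beta}+f'(E)] .
$$
If both levels are within $\varepsilon\le1$ of $E$, the bracket is $O(\varepsilon e^{-c|E|})$. By (4) these terms contribute $O(\varepsilon)$.

In the remaining terms one Lorentzian is at most $\kappa/\varepsilon^2$. We have $|W_{\alpha\beta}|\le C(\langle E_\alpha\rangle^{-2}+\langle E_\beta\rangle^{-2})$ and $\int|f'|\lambda_\beta\,dE\le C\langle E_\beta\rangle^{-2}$. These terms therefore contribute at most $C\kappa\varepsilon^{-2}\,{\rm Tr}(F^2\langle H\rangle^{-2})$. The trace is bounded, because $V$ is bounded and $L^{-d}\sum_{\mathbf k}(1+k^2)^{-2}\le C$. Taking $\varepsilon=\kappa^{1/3}$ gives
$$
\eta_L=\frac1\pi\int(-f')\Psi_L\,dE+O(\gamma^{1/3}). \tag{5}
$$

Fix a smooth compactly supported $w$, with $0\le w\le1$ and $w=1$ near the support of $V$. Let $G$ be the free resolvent in the box, and put $X_L(z)=wGw$. The resolvent identity gives $\Psi_L(E)=\Psi(X_L(z))$, where
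$$
\Psi(X)={\rm Tr}(F\,{\rm Im}Z\,F\,{\rm Im}Z),\qquad Z=X(1+VX)^{-1}. \tag{6}
$$
This function is continuous in the Hilbert–Schmidt norm wherever $1+VX$ is invertible.

Let $X_\infty(z)$ be the corresponding operator in infinite volume. For $E\ne0$ its explicit kernel shows that it has a Hilbert–Schmidt limit $X_0=X_\infty(E+i0)$. Put $Y={\rm Im}X_0$, which vanishes for $E<0$. We shall need $\Psi$ on the family
$$
X(E,\zeta)=X_0+(\zeta-i)Y,\qquad {\rm Im}\,\zeta\ge0 . \tag{7}
$$
For $E<0$, away from bound-state energies, $\Psi=0$.

For $E>0$ write $Y=\Gamma^*\Gamma$, where $\Gamma\psi$ is the suitably normalized restriction of the Fourier transform of $w\psi$ to the shell. Stationary scattering theory [12] states that $1+VX_0$ is invertible and that
$$t=\Gamma(1+VX_0)^{-1}V\Gamma^*=(1-S)/2i .$$
It follows that $1+VX(E,\zeta)$ is invertible exactly when $1+(\zeta-i)t$ is. The latter has eigenvalues $e^{i\delta_j}(\cos\delta_j-\zeta\sin\delta_j)$, so invertibility fails only for countably many real $\zeta$. For other $\zeta$,
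$$
t_\zeta=\Gamma(1+VX)^{-1}V\Gamma^*=[1+(\zeta-i)t]^{-1}t
$$
has eigenvalues $-\sin\delta_j/(\cos\delta_j-\zeta\sin\delta_j)$.

The two identities
$${\rm Im}Z=(1+XV)^{-1}({\rm Im}X)(1+VX^*)^{-1}=(1+X^*V)^{-1}({\rm Im}X)(1+VX)^{-1}$$
give
$$
\Psi=({\rm Im}\,\zeta)^2\,\|\Gamma(1+VX)^{-1}F(1+XV)^{-1}\Gamma^*\|_2^2 .
$$
The operator inside the norm is the derivative of $t_\zeta$ under the translation $V\to V(\cdot+a\mathbf e)$. This translation conjugates $S$ by $e^{iaK}$, so the derivative is $i[K,t_\zeta]$. We obtain
$$
\Psi(X(E,\zeta))=\sum_{j,l}|K_{jl}|^2\sin^2(\delta_j-\delta_l)\,P_\zeta(\delta_j)P_\zeta(\delta_l),\qquad
P_\zeta(\delta)=\frac{{\rm Im}\,\zeta}{|\cos\delta-\zeta\sin\delta|^2}. \tag{8}
$$
Since $P_i=1$, the value $\zeta=i$ gives kinetic theory.

## III. Periodic Boxes

Take $\boldsymbol\theta=0$. The free density of states is $\varrho(\lambda)=1/4\pi$ for $d=2$ and $\sqrt\lambda/4\pi^2$ for $d=3$. Fix a cutoff $\Lambda>0$ and define
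$$
\nu_L=L^{-d}\sum_{\mathbf k\ne0}\frac{\delta_{k^2}}{\varrho(k^2)},\qquad
\zeta_L(z)=i+\frac1\pi\int_0^\Lambda\frac{\nu_L(d\lambda)-d\lambda}{\lambda-z}. \tag{9}
$$
The measure $\nu_L$ converges weakly to Lebesgue measure on $[0,\Lambda]$, and ${\rm Im}\,\zeta_L>0$.

Two facts are needed. The first is that the allowed momenta become isotropic on most shells. For smooth $\varphi$, with spherical mean $\bar\varphi(\lambda)$,
$$
L^{-d}\sum_{\mathbf k}\varphi(\mathbf k)\delta_{k^2}-\varrho\,\bar\varphi\,\nu_L\to0\quad\text{in total variation on }[0,\Lambda]. \tag{10}
$$
This is proved in Appendices B and C. The second is Kolmogorov's inequality, a consequence of the weak $L^1$ bound for the Hilbert transform. For any complex measure $\mu$ and interval $I$, uniformly in $\kappa>0$,
$$
\int_I\Big|\int\frac{\mu(d\lambda)}{\lambda-E-i\kappa}\Big|^{1/2}dE\le C|I|^{1/2}\|\mu\|^{1/2}. \tag{11}
$$

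These facts imply that, for any dependence of $\gamma$ on $L$,
$$
\|X_L(z)-X(E,\zeta_L(z))\|_2\to0\quad\text{locally in measure for }E<\Lambda. \tag{12}
$$
To prove this, split the momentum sum for $X_L$ at $k^2=\Lambda$. The upper part is a Riemann sum for the upper part of $X_\infty$, with a uniformly small tail by (A1). The lower part is the Cauchy transform of the measure
$$\mu_L=L^{-d}\sum_{k^2\le\Lambda}|we^{i\mathbf k\cdot\mathbf x}\rangle\langle we^{i\mathbf k\cdot\mathbf x}|\,\delta_{k^2}.$$
Its difference from the infinite-volume measure is
$$
[\mu_L-\pi^{-1}Y(\lambda)\nu_L]+\pi^{-1}Y(\lambda)[\nu_L-d\lambda].
$$

Take matrix elements of the first term in a Fourier basis of a fixed cube containing the support of $w$. Their total variations tend to zero by (10), and decay rapidly in both indices, uniformly in $L$. By (11) and $\|B\|_2^{1/2}\le\sum|B_{ab}|^{1/2}$, the transform of this term tends to zero in measure.

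The transform of the second term is
$$
(\zeta_L-i)Y(E)+\frac1\pi\int_0^\Lambda\frac{Y(\lambda)-Y(E)}{\lambda-z}\,[\nu_L(d\lambda)-d\lambda].
$$
For $E\neq0$ the quotient is uniformly bounded, and away from $\lambda=E$ it converges uniformly to a continuous function. The integral therefore tends to zero by weak convergence. This proves (12).

Next let $g$ be bounded and analytic in the upper half plane, and continuous up to the real axis. The Poisson integral of $g(\zeta_L(E+i\kappa))$ at a fixed point $z'$ is $g(\zeta_L(z'+i\kappa))$, which tends to $g(i)$. Poisson kernels span a dense subspace of $L^1$. For every interval $I$ it follows that
$$
\frac1{|I|}\int_Ig(\zeta_L(E+i\kappa))\,dE\to g(i). \tag{13}
$$

Suppose now that, with $E$ uniform in any interval $I\subset(0,\Lambda)$, the distribution of $\zeta_L(z)$ converges to that of a random variable $\zeta$ which does not depend on $I$ or $\Lambda$. Applying (13) to $g=i\varepsilon/(\zeta-a+i\varepsilon)$ and letting $\varepsilon\to0$ shows that $\zeta$ has no real atoms. Hence $\Psi$ is almost surely continuous at $X(E,\zeta)$. Equations (4), (5), (8) and (12) then give
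$$
\eta_L\to\eta[\mathcal K],\qquad \mathcal K(\delta,\delta')=\mathbb E\,[P_\zeta(\delta)P_\zeta(\delta')]. \tag{14}
$$

One case can be settled at once. If ${\rm Im}\,\zeta_L$ tends in measure on $(0,\Lambda)$ to a constant $\Phi\le1$, then (13) with $g=e^{iu\zeta}$ shows that the characteristic function of ${\rm Re}\,\zeta_L$ tends to $e^{-(1-\Phi)|u|}$. Thus
$$
\zeta=i\Phi+(1-\Phi)\,\mathcal C, \tag{15}
$$
where $\mathcal C$ is a standard Cauchy variable. For $\Phi=0$ the force vanishes.

In what follows $N=(L/2\pi)^2$, so that the free levels are $n/N$ with integer $n$. We put $x=NE$ and $s=N\kappa=\gamma L^2/8\pi^2$.

## IV. The Square

**Theorem 1.** *Let $d=2$ and $\boldsymbol\theta=0$, and suppose that*
$$
\frac{\log_2(\gamma L^2)-\log\log L}{\sqrt{\log\log L}}\to\xi\in[-\infty,\infty].
$$
*Let $\Phi=\Phi(\xi)$ be the standard normal distribution function at $\xi$. Then $\eta_L\to\eta[\mathcal K]$, with*
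$$
\mathcal K(\delta,\delta')=1+(1-\Phi)\,\frac{2\Phi\sin\delta\sin\delta'\cos(\delta-\delta')-\sin^2(\delta-\delta')}{\sin^2(\delta-\delta')+4\Phi^2\sin^2\delta\sin^2\delta'} . \tag{16}
$$
*In particular $\eta_L\to\eta_{\rm kin}$ if $\xi=+\infty$, and $\eta_L\to0$ if $\xi=-\infty$.*

Terms with $\sin(\delta-\delta')=0$ do not contribute to (2).

*Proof.* Let $r(n)$ be the number of representations of $n$ as a sum of two squares. For $0<E<\Lambda$,
$$
{\rm Im}\,\zeta_L=\frac1{\pi^2}\sum_{0<n\le\Lambda N}r(n)\frac{s}{(n-x)^2+s^2}+o(1).
$$
Appendix B shows that the sum of $r(n)$ over a window of length $J$ comparable to $s$ is $(\Phi+o(1))\pi J$ for most positions of the window. Approximate the Lorentzian in $L^1$ by a finite step function. The remainder has small mean over $x$, because $r(n)$ has bounded mean. Hence ${\rm Im}\,\zeta_L\to\Phi$ in measure, and (14) and (15) apply.

It remains to evaluate the average for $\Phi>0$. Put $a=\cot\delta$, $b=\cot\delta'$ and $h_a=(1+a^2)/(a-\zeta)$, so that $P_\zeta(\delta)={\rm Im}\,h_a$. Poisson's formula gives $\mathbb E\,h_a=a+i$ and $\mathbb E\,h_ah_b=(a+i)(b+i)$. Partial fractions, with $\zeta-\bar\zeta=2i\Phi$, give
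$$
\mathbb E\,h_a\bar h_b=(a+i)(b-i)\frac{b-a+2i}{b-a+2i\Phi}.
$$
Substitution in $\mathcal K=\frac12{\rm Re}\,\mathbb E(h_a\bar h_b-h_ah_b)$ yields (16). If $\sin\delta'=0$, then $P_\zeta(\delta')=\Phi$ and $\mathcal K=\Phi$, again in agreement with (16). ∎

For an axially symmetric potential the result is
$$
\eta_L\to\int_0^\infty dk\Big(-\frac{\partial f}{\partial k}\Big)\frac{k^2}{2\pi}\sum_m\sin^2(\delta_{m+1}-\delta_m)\,\mathcal K(\delta_m,\delta_{m+1}),
$$
which is the formula of Ref. [2] with one extra factor. The critical rate is $L^{-2}2^{\log\log L}=L^{-2}(\log L)^{\log2}$. It is set by the degeneracy of the level occupied by a typical particle. Only the fraction $\Phi$ of the states lie in levels numerous enough to overlap at resolution $\gamma$.

## V. The Cube

Write ${\rm e}(u)=e^{2\pi iu}$. For a reduced fraction $a/q$ let
$$\mathfrak g(a/q)=q^{-1}\sum_{j\bmod q}{\rm e}(aj^2/q),$$
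so that $|\mathfrak g|\le(2/q)^{1/2}$. For $0<s<\infty$ define
$$
\zeta_s(x)=i+2i\sum_{\alpha\in\mathbb Q,\ \alpha>0}\mathfrak g(-\alpha)^3\,{\rm e}\big(\alpha(x+is)\big). \tag{17}
$$
Restricting the denominators to $q\le Q$ gives a periodic function $\zeta_s^Q$. The omitted coefficients have square sum $O(1/Qs)$. The distribution of $\zeta_s^Q$ over a period therefore has a limit as $Q\to\infty$, which we take as the distribution of $\zeta_s$.

**Theorem 2.** *Let $d=3$ and $\boldsymbol\theta=0$, and suppose that $\gamma L^2/8\pi^2\to s\in[0,\infty]$. Then $\eta_L\to\eta_{\rm kin}$ if $s=\infty$, and $\eta_L\to0$ if $s=0$. Otherwise $\eta_L\to\eta[\mathcal K]$, with $\mathcal K(\delta,\delta')=\mathbb E\,[P_{\zeta_s}(\delta)P_{\zeta_s}(\delta')]$.*

*Proof.* Let
$$\mathfrak S_Q(n)=\sum_{q\le Q}\ \sum_{a\bmod q,\,(a,q)=1}\mathfrak g(a/q)^3\,{\rm e}(-an/q).$$
By Appendix C, $\nu_L$ differs on $[0,\Lambda]$ from $N^{-1}\sum_n\mathfrak S_Q(n)\delta_{n/N}$ by at most $CQ^{-1/2}+o(1)$ in total variation. By (11), making this replacement in $\zeta_L$ causes an error which is small in measure for large $Q$.

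The periodic measure $\sum_n\mathfrak S_Q(n)\delta_n-du$ has a bounded primitive. Extending the integral in (9) to the whole line therefore costs $O_Q(1/N)$ for $0<E<\Lambda$. The Fourier series of this measure is $\sum_{\alpha\ne0}\mathfrak g(-\alpha)^3{\rm e}(\alpha u)$, with denominators at most $Q$. Each positive frequency contributes $2i\,{\rm e}(\alpha(x+is))$ times its coefficient, and the negative frequencies contribute nothing. We obtain $\zeta_s^Q(NE)$.

This function runs through many periods on every energy interval, and it tends uniformly to $i$ if $s\to\infty$. Letting $Q\to\infty$ and using (14) proves the theorem for $s>0$.

If $s\to0$, discard the $x$ within $\varepsilon$ of an integer. On the remaining set the mean of ${\rm Im}\,\zeta_L$ is $O(s/\varepsilon)+o(1)$. Thus (15) holds with $\Phi=0$. ∎

The critical rate in the cube exceeds the mean level spacing by a factor of order $L$.

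## VI. Twisted Boundary Conditions

**Theorem 3.** *Let $d=2$ or $3$. If $\gamma L^d\to\infty$, then $\int_{[0,1]^d}|\eta_L-\eta_{\rm kin}|\,d\boldsymbol\theta\to0$. For every $\boldsymbol\theta$ we have $|\eta_L|\le C\gamma L^d$.*

*Proof.* The kernel of $G$ is the sum over images
$$\sum_{\mathbf m}{\rm e}(-\boldsymbol\theta\cdot\mathbf m)\,G_\infty(\mathbf x-\mathbf y+L\mathbf m).$$
For $E$ in a compact set not containing zero and $|\mathbf x|\ge1$, we have $|G_\infty(\mathbf x)|\le C|\mathbf x|^{(1-d)/2}e^{-c\kappa|\mathbf x|}$. Parseval's identity in $\boldsymbol\theta$ gives
$$
\int\|X_L(z)-X_\infty(z)\|_2^2\,d\boldsymbol\theta\le C\sum_{\mathbf m\ne0}(L|\mathbf m|)^{1-d}e^{-c\kappa L|\mathbf m|}\le\frac{C}{\gamma L^d}.
$$
Hence $\Psi_L\to\Psi(X_0)$ locally in measure in $(\boldsymbol\theta,E)$. Equations (4), (5) and (8) give the first statement.

For the second, use $|F_{\alpha\beta}|=|E_\alpha-E_\beta||p_{\alpha\beta}|$ and $|W_{\alpha\beta}|\le C(e^{-cE_\alpha}+e^{-cE_\beta})$ in (1). This gives $|\eta_L|\le C\gamma\,{\rm Tr}(p^2e^{-cH})\le C\gamma L^d$. ∎

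## VII. Summary

For every compactly supported $C^1$ potential, the perturbative and kinetic longitudinal forces agree for switching rates far below $1/L$. We have located the rate at which the agreement ends. For a periodic square or cube we have also found the formula that replaces the kinetic one, which needs no information about the potential beyond its scattering matrix.

The results concern linear response with a smooth occupation function. They do not cover a sharp Fermi surface or the long-ranged flux line of Ref. [2]. For twisted boundary conditions we have found the critical scale but not the transition function. The theorems give no rates of convergence, and in the square the natural large parameter is only $\log\log L$.

## Appendix A: Uniform Bound on the Integrand

We prove (4). Let $E\in[E_0,E_0+1]$, and split $X=X_L(z)=X'+X''$ at $k^2=\Lambda_0=2|E_0|+4+8\|V\|_\infty$. Then $\|V\|_\infty\|X''\|\le1/4$. Parseval's identity for the kernel gives
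$$
\|X''\|_2^2\le CL^{-d}\sum_{k^2>\Lambda_0}k^{-4}\le C\Lambda_0^{-1/2}. \tag{A1}
$$

Put $B=\kappa RFR$, so that $\Psi_L=\|B\|_2^2$. Since $B=i\kappa[R,p]$, we have $\|B\|\le C\langle E\rangle^{1/2}$. The resolvent identity also gives
$$
B=(\sqrt\kappa\,Gw)(1+VX)^{-1}F(1+XV)^{-1}(\sqrt\kappa\,wG).
$$

Denote singular values by $s_j$, and let $n_0$ be the number of $j$ with $\|V\|_\infty s_j(X')>1/4$. Each inverse in the last formula is the sum of an operator of norm at most $2$ and an operator of rank at most $n_0$. Both outer factors have singular values $s_j({\rm Im}X)^{1/2}$. Therefore
$$s_{2n_0+2j-1}(B)\le4\|F\|\,s_j({\rm Im}X).$$
We also have $s_{2j-1}({\rm Im}X)\le s_j({\rm Im}X')+s_j({\rm Im}X'')$ and $s_{2j-1}({\rm Im}X')\le s_j(X')$. Combining these inequalities with (A1) and the bound on $\|B\|$ yields
$$
\Psi_L\le C\langle E\rangle\Big[1+n_0+\sum_j\min\{1,s_j(X')^2\}\Big]\le C\langle E\rangle\Big[1+\sum_{a,b}|X'_{ab}|^{1/4}\Big].
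$$
The last step uses the subadditivity of $\sum_js_j^{1/4}$ [13], with the Fourier basis of Sec. III.

For any $A$, the element $X'_{ab}$ is the Cauchy transform of a measure of total variation at most $C_A\Lambda_0^{A+d/2}\langle a\rangle^{-A}\langle b\rangle^{-A}$. Take $A>4d$. Minkowski's inequality in $L^2(dE)$ and (11) now give (4).

## Appendix B: Sums of Two Squares

For each integer $j\ne0$ it is known [14] that
$$\sum_{0<n\le M}\Big|\sum_{|\mathbf m|^2=n}e^{ij\arg\mathbf m}\Big|=o(M).$$
Approximating $\varphi$ uniformly by finitely many angular harmonics proves (10) for $d=2$.

The result used in Sec. IV is the following. Let $\ell=\log\log M$, $J=o(M)$ and $(\log_2J-\ell)/\sqrt\ell\to\xi\in[-\infty,\infty]$. Then, for $x$ uniform in $[0,M]$,
$$
\frac1{\pi J}\sum_{x<n\le x+J}r(n)\to\Phi(\xi)\quad\text{in probability}. \tag{B1}
$$

We start from Tolev's theorem [15]. If $T(a,q)$ counts the solutions of $u^2+v^2\equiv a \pmod q$, and $\tau$ is the divisor function, then
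$$
\sum_{n\le M,\ n\equiv a\,(q)}r(n)=\pi\frac{T(a,q)}{q^2}M+O\big((q^{1/2}+M^{1/3})(a,q)^{1/2}\tau(q)^4\log^4M\big). \tag{B2}
$$

Put $y_1=(\log M)^2$ and $y_2=M^{\ell^{-1/4}}$. Let $\mathcal P$ be the set of primes $p\equiv1\pmod4$ in $(y_1,y_2]$, and let $\omega(n)$ count those dividing $n$. Take $4\mid h$ with $0<h\le y_1$. Let $a_1,a_2$ be squarefree products of primes in $\mathcal P$, with $a_1a_2\le M^{1/100}$. We first show that
$$
\sum_{\substack{n\le M,\ n\equiv1\,(4)\\ a_1\mid n,\ a_2\mid n+h}}r(n)r(n+h)=8\sigma(h)g(a_1)g(a_2)\mathbf 1_{(a_1,a_2)=1}M+O(M^{9/10}). \tag{B3}
$$
Here $\sigma(h)=\sum_{c\mid h,\ c\ \rm odd}1/c$, and $g$ is multiplicative with $g(p)=(2p-1)/[p(p+1)]$.

The sum is empty unless $(a_1,a_2)=1$. Let $\chi$ be the nontrivial character modulo 4. Unless $n+h$ is a square,
$$r(n+h)=8\sum_{b\mid n+h,\ b^2<n+h}\chi(b),$$
and squares contribute $O(M^{1/2+o(1)})$. Only odd $b$ prime to $a_1$ occur. For each such $b$, the integer $n$ lies in one class modulo $4a_1[b,a_2]$, whose greatest common divisor with the modulus is at most $a_1h$. The errors in (B2) therefore add up to $O(M^{5/6+1/200+o(1)})$.

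For the main term we have $T(1,4)=8$ and $T(0,p)=2p-1$ for $p\in\mathcal P$. For odd $q$, evaluation of the Gauss sums gives
$$T(-h,q)/q=\rho(q)=\sum_{c\mid q}\chi(c)C_c(h)/c,$$
where $C_c$ is Ramanujan's sum. The main term is thus
$$
4\pi\int_0^Mdt\sum_{b^2<t+h}\frac{u(b)}b,\qquad
u(b)=\chi(b)\mathbf 1_{(b,a_1)=1}\frac{b\,\rho([b,a_2])}{[b,a_2]}\prod_{p\mid a_1}\frac{2p-1}{p^2}.
$$
The Dirichlet series $\sum u(b)b^{-\beta}$ equals $L(\beta,\chi)\prod_{p>2}v_p(p^{-\beta})$, where
$$
v_p(t)=\begin{cases}\sum_{j\ge0}C_{p^j}(h)p^{-j}t^j,&p\nmid a_1a_2,\\ (2p-1)p^{-2}(1-t),&p\mid a_1,\\ (1-p^{-1})\,[p^{-1}+(1-p^{-1})t],&p\mid a_2.\end{cases}
$$
For $p\nmid ha_1a_2$ this is $1-t/p$. The coefficients $v(c)$ of the product therefore satisfy $\sum|v(c)|c^{-1/2}=M^{o(1)}$. Since $\chi$ has bounded partial sums, $\sum_{b\le U}u(b)=O(U^{1/2}M^{o(1)})$. Completing the sum over $b$ in the main term then costs $O(M^{3/4+o(1)})$.

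Finally, $v_p(1/p)$ equals $(1-p^{-2})\sum_{p^j\mid h}p^{-j}$ in the first case and $(1-p^{-2})g(p)$ in the other two. The values $L(1,\chi)=\pi/4$ and $\prod_{p>2}(1-p^{-2})=8/\pi^2$ give (B3).

We now use the moment method for the Erdős–Kac theorem [16]. Give the integers $n\le M$, $n\equiv1\pmod 4$, probability proportional to $r(n)r(n+h)$. By (B3), every fixed mixed moment of $(\omega(n),\omega(n+h))$ agrees, up to $M^{-1/10+o(1)}$, with that of a sum of independent vectors indexed by $\mathcal P$. Each vector is $(1,0)$ or $(0,1)$ with probability $g(p)$ each, and is otherwise zero.

Both means and both variances are $\ell+O(\log\ell)$, and the covariance is $O(1)$. Hence $(\omega(n)-\ell)/\sqrt\ell$ and $(\omega(n+h)-\ell)/\sqrt\ell$ tend to independent standard normal variables, uniformly in $h$. In the same way, (B2) shows that $(\omega(n)-\ell)/\sqrt\ell$ is asymptotically standard normal under the weight $r(n)$. The total of this weight is $(\pi/2+o(1))M$.

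When $r(n)>0$, the product formula for $r(n)$ gives
$$
0\le\log_2r(n)-\omega(n)\le2+\ell^{1/4}+\sum_{p\le y_1}\mathbf 1_{p\mid n}+\sum_p\sum_{j\ge2}\mathbf 1_{p^j\mid n},
$$
with $p\equiv1\pmod4$. The right side has $r$-weighted mean $O(\ell^{1/4})$, because $r(p^jn)\le(j+1)r(n)$.

Suppose first that $\xi$ is finite, and fix $\varepsilon>0$. Call $n\equiv1\pmod4$ *light* if $\omega(n)\le\ell+(\xi-\varepsilon)\sqrt\ell$ and $\log_2r(n)\le\omega(n)+\ell^{1/3}$. Call it *heavy* if $\omega(n)>\ell+(\xi+\varepsilon)\sqrt\ell$ and $r(n)>0$. The other integers carry a fraction at most $\varepsilon+o(1)$ of the weight.

Heavy integers have $r(n)/J\to\infty$ uniformly. There are therefore $o(M/J)$ of them, and most windows contain none.

Light integers have $r(n)=o(J)$ uniformly. Let $D(x)$ be the sum of $r(n)$ over light $n\le M$ in $(x,x+J]$, and put $\Phi_-=\Phi(\xi-\varepsilon)$. Then
$$
\int D\,dx=\Big(\frac\pi2\Phi_-+o(1)\Big)JM .
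$$
In the second moment the diagonal terms are $o(J^2M)$. The joint normal law bounds the other terms, giving
$$
\int D^2dx\le o(J^2M)+16M(\Phi_-^2+o(1))\sum_{0<h<J,\ 4\mid h}(J-h)\sigma(h)=\Big(\frac{\pi^2}4\Phi_-^2+o(1)\Big)J^2M .
$$
Here we used the mean value $\pi^2/8$ of $\sigma(h)$. Thus $D/J\to\pi\Phi_-/2$ in mean square. Letting $\varepsilon\to0$, the odd integers contribute $\Phi(\xi)/2$ to (B1).

Since $r(2^jn)=r(n)$, the same result applied to $M/2^j$ and $J/2^j$ shows that odd multiples of $2^j$ contribute $2^{-j}\Phi(\xi)/2$. The terms with $j>j_0$ have mean $O(2^{-j_0})$. Summing over $j$ proves (B1) for finite $\xi$.

For $\xi=-\infty$, call $n$ heavy when $\omega(n)>\ell-A\sqrt\ell$ and $r(n)>0$. Most windows again contain no heavy integer, and the rest carry a fraction $\Phi(-A)+o(1)$ of the weight. Let $A\to\infty$.

For $\xi=+\infty$, divide the window into pieces of length $J_0=2^{\ell+A\sqrt\ell}$, leaving a remainder of negligible mean. At length $J_0$ the left side of (B1) is nonnegative, has mean tending to $1$, and converges in probability to $\Phi(A)$. Its $L^1$ distance from $1$ is therefore at most $2(1-\Phi(A))+o(1)$. Averaging over the pieces preserves this bound, and $A\to\infty$ completes the proof.

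## Appendix C: Sums of Three Squares

Let $\varphi\in C_c^\infty(\mathbb R^3\setminus\{0\})$. We show by the circle method that
$$
\limsup_{N\to\infty}N^{-2}\sum_n\Big|\sum_{|\mathbf m|^2=n}\varphi(\mathbf m/\sqrt N)-2\pi\sqrt n\,\bar\varphi(n/N)\,\mathfrak S_Q(n)\Big|^2\le\frac{C_\varphi}Q . \tag{C1}
$$

Let $\Theta(\alpha)$ and $\Theta_Q(\alpha)$ be the Fourier series whose coefficients are the two terms in the difference. By Dirichlet's theorem, $\alpha=a/q+\beta$ with $(a,q)=1$, $q\le\sqrt N$ and $|\beta|\le1/(q\sqrt N)$. Poisson summation gives
$$
\Theta(\alpha)=N^{3/2}\sum_{\mathbf b\in\mathbb Z^3}\Big[q^{-3}\sum_{\mathbf j\bmod q}{\rm e}\Big(\frac{a|\mathbf j|^2+\mathbf b\cdot\mathbf j}q\Big)\Big]\,I\Big(N\beta,\frac{\sqrt N\,\mathbf b}q\Big),
$$
where $I(t,\mathbf u)=\int\varphi(\mathbf k)\,{\rm e}(tk^2-\mathbf u\cdot\mathbf k)\,d^3k$.

The bracket has modulus at most $(2/q)^{3/2}$. Stationary phase gives $|I(t,\mathbf u)|\le C\langle t\rangle^{-3/2}\langle|\mathbf u|/\langle t\rangle\rangle^{-4}$. Since $q\langle N\beta\rangle\le2\sqrt N$, it follows that
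$$
|\Theta(\alpha)|\le CN^{3/2}q^{-3/2}\langle N\beta\rangle^{-3/2}.
$$
The arcs with $q>Q$ thus contribute $O(N^2/Q)$ to $\int|\Theta|^2$. The parts of the other arcs with $|\beta|>A/N$ contribute $O(N^2/A^2)$.

On the remaining set, where $q\le Q$ and $|\beta|\le A/N$, only $\mathbf b=0$ survives as $N\to\infty$. There
$$\Theta=N^{3/2}[\mathfrak g(a/q)^3I(N\beta,0)+o(1)].$$
Poisson summation in $n$ gives the same expression for $\Theta_Q$, because
$$I(t,0)=\int2\pi\sqrt\lambda\,\bar\varphi(\lambda)\,{\rm e}(t\lambda)\,d\lambda .$$
This function decays rapidly in $t$, so the rest of the circle contributes $O_Q(N^2/A^2)$ to $\int|\Theta_Q|^2$. Parseval's identity, followed by $N\to\infty$ and $A\to\infty$, proves (C1).

By the Cauchy–Schwarz inequality, (C1) bounds the total variation of
$$
L^{-3}\sum_{\mathbf k}\varphi(\mathbf k)\delta_{k^2}-\varrho\,\bar\varphi\,N^{-1}\sum_n\mathfrak S_Q(n)\delta_{n/N}
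$$
by $CQ^{-1/2}+o(1)$. Applying this both to $\varphi$ and to its spherical mean, and letting $Q\to\infty$, proves (10). A small neighborhood of $\mathbf k=0$ may be removed for this purpose, since it has small mass.

For the approximation of $\nu_L$ in Sec. V, choose $\varphi=1/\varrho(k^2)$ on $\varepsilon\le k^2\le\Lambda$. Both measures have total variation $O(\varepsilon)+o(1)$ on $[0,\varepsilon]$, since the mean square of $\mathfrak S_Q$ is bounded uniformly in $Q$. The constant $C_\varphi$ can be taken independent of $\varepsilon$ in the resulting estimate. To see this, use a dyadic partition in $k^2$. By scaling, the piece with $k^2\asymp2^{-j}$ contributes $O(2^{-j}Q^{-1/2})+o(1)$, and these bounds are summable. This gives the bound $CQ^{-1/2}+o(1)$ on $[0,\Lambda]$.
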